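\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\av}[1]{[\,#1\,]}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Rigidity of maximal Sobolev growth]{Rigidity of the maximal growth of Sobolev norms for the 1d periodic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $H^s$ norms of solutions to the defocusing NLS on the circle grow at most like $t^{\frac{s-1}2+}$. We show that a single mechanism is responsible for this exponent. A solution can grow like $t^{\frac{s-1}2}$ only if a fixed amount of energy escapes to infinite frequency and its low frequencies stay phase locked at an integer frequency. Quantitative failure of the locking lowers the exponent, and so does spreading of the energy over many Fourier modes. For a cubic nonlinearity the mechanism is absent. We obtain, for all data, the exponent $\frac{s-1}3$ when the coefficients are variable, and $\frac{s-1}5$ for the Gross--Pitaevskii equation with a smooth potential.
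\end{abstract}
\maketitle

\section{Introduction}

How fast a Hamiltonian dispersive equation on a compact domain can move energy to high frequencies is a question that goes back to Bourgain \cite{B96,B00}. Polynomial upper bounds for high Sobolev norms were developed in \cite{B96,St,So,CKO,PTV}, among many other works. On the side of lower bounds, large finite growth for the cubic NLS on $\T^2$ was found in \cite{CKSTT}. For the same equation Chen has recently constructed unbounded orbits \cite{C1}, and has announced that the exponent $s-1$ is attained by a smooth solution \cite{C2}.

We are concerned with the equation on the circle,
\begin{equation}\label{pure}
i\partial_tu+\partial_x^2u=|u|^{2p}u,\qquad (t,x)\in\R\times\T .
\end{equation}
Here Bourgain \cite{B04} for $p=2$, and Berti, Planchon, Tzvetkov and Visciglia \cite{BPTV} for all integers $p\ge2$, proved that smooth solutions satisfy
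\begin{equation}\label{known}
\|u(t)\|_{H^s}\lesssim \jp t^{\frac{s-1}2+\varepsilon}.
\end{equation}
Our aim is to determine what a solution has to do in order to saturate \eqref{known}, and to go below the exponent $\frac{s-1}2$ when it does not.

We work with the more general equation
\begin{equation}\label{NLS}
i\partial_tu+\partial_x^2u=\sum_{q=0}^pc_q(x)|u|^{2q}u,\qquad c_q\in C^\infty(\T;\R).
\end{equation}
Throughout, $u$ is a smooth global solution with $\sup_t\|u(t)\|_{H^1}\le R$. By conservation of mass and energy, every smooth datum gives such a solution if $c_p>0$, or if $p=1$. Set
\begin{gather*}
F=\sum_q\frac{c_q|u|^{2q+2}}{q+1},\qquad
V=\partial_u\partial_{\bar u}F,\qquad \theta(t)=\int_0^t\!\!\int V\,dx\,dt',\\
U=\partial_u\partial_{\bar u}^3F=\sum_{q\ge2}(q+1)q(q-1)\,c_q|u|^{2q-4}u^2 .
\end{gather*}
The function $\theta$ is the nonlinear phase shared by all high frequencies. The function $U$ is the coefficient of the interaction in which three high frequency waves merge into one. We measure the \emph{phase locking} of $u$ by
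\begin{gather*}
\ell(t,T)=\sup_{\substack{b,\omega\in\Z\\ b\equiv\omega\ (2)}}\frac1T\Big|\int_t^{t+T}e^{2i\theta(t')-i\omega t'}\,\widehat U(t',b)\,dt'\Big|,\\
\ell_\infty=\liminf_{T\to\infty}\,\limsup_{t\to\infty}\ell(t,T),
\end{gather*}
and the \emph{escaping energy} by
\[
e_\infty=\lim_{N\to\infty}\limsup_{t\to\infty}\sum_{|n|\ge N}\jp n^2|\widehat u(t,n)|^2 .
\]
The latter vanishes exactly when the forward orbit is precompact in $H^1$. Our main result is the following.

\begin{theorem}\label{main}
Let $s>1$ and let $u$ solve \eqref{NLS}.
\begin{enumerate}
\item[(i)] There is $C$, depending only on $s$, $R$ and the equation, such that
\[
\limsup_{t\to+\infty}\;t^{-\frac{s-1}2}\|u(t)\|_{H^s}\le C\,(e_\infty\ell_\infty)^{\frac{s-1}{18}} .
\]
\item[(ii)] If $\ell(t,T)\le C_1T^{-\beta}$ for $1\le T\le t$ and some $\beta\in(0,1]$, then
\[
\|u(t)\|_{H^s}=O\big(t^{\frac{s-1}{2+\beta/360}}\big)\qquad\text{as }t\to+\infty.
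\]
\item[(iii)] If $|\widehat u(t,n)|\le C_1\jp n^{-1-\gamma}$ for $t\ge0$ and some $\gamma\in(0,\frac12]$, then for every $\varepsilon>0$
\[
\|u(t)\|_{H^s}=O\big(t^{\frac{s-1}{2+\gamma}+\varepsilon}\big)\qquad\text{as }t\to+\infty .
\]
\end{enumerate}
\end{theorem}

The numbers $18$ and $360$ have not been optimized. The hypothesis in (iii) does not by itself bound any $H^r$ norm with $r>1$. With $\gamma=\frac12$ it holds whenever the energy in each dyadic shell is evenly distributed among its modes. So a cascade with such a spread out spectrum is strictly slower than \eqref{known}. The maximal rate requires a coherent state.

Statistical considerations suggest that typical solutions relax weakly to a ground state \cite{Cha}, which for \eqref{pure} is a plane wave. In that scenario locking becomes a quantization condition on the mass.

\begin{corollary}\label{quant}
Let $u$ solve \eqref{pure} with $p\ge2$, and let $\rho=\|u\|_{L^2}^2$. Assume that for some $n_*\in\Z$
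\[
\delta(t):=\|u(t)-\widehat u(t,n_*)e^{in_*x}\|_{L^2}\longrightarrow0\qquad\text{as }t\to+\infty .
\]
If $p\rho^p\notin\Z$, then $\|u(t)\|_{H^s}=o(t^{\frac{s-1}2})$ for every $s>1$. If moreover $\delta(t)$ decays like a power of $t$, the growth exponent is strictly smaller than $\frac{s-1}2$.
\end{corollary}

When $p=1$ we have $U=0$, and the improvement holds for every solution.

\begin{theorem}\label{cubic}
Let $u$ solve $i\partial_tu+\partial_x^2u=c_0(x)u+c_1(x)|u|^2u$, with $c_0,c_1$ smooth and real.
\begin{enumerate}
\item[(i)] For every real $s\ge3$, $\ \|u(t)\|_{H^s}\le C\|u(0)\|_{H^s}+C\jp t^{\frac{s-1}3}$.
\item[(ii)] If $c_1$ is constant, then for every integer $s\ge4$,
$\ \|u(t)\|_{H^s}\le C\|u(0)\|_{H^s}+C\jp t^{\frac{s-1}5}$.
\end{enumerate}
Here $C$ depends only on $s,R,c_0,c_1$. By interpolation, $\|u(t)\|_{H^s}=O(\jp t^{\frac{s-1}3})$, respectively $O(\jp t^{\frac{s-1}5})$, for every real $s>1$.
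\end{theorem}

Polynomial bounds for these two equations, with larger exponents, are due to Sohinger \cite{So}. For constant coefficients, the normal form method of \cite{CKO} gives the exponent $\frac49(s-1)+$ without using integrability.

Theorem \ref{main} does not settle the growth problem for \eqref{pure}. We do not decide whether a solution with $e_\infty\ell_\infty>0$ exists, and for $p\ge2$ we obtain no improvement of the exponent that is valid for all data. We do not claim that the exponents in Theorem \ref{cubic} are optimal.

The proofs use a modified energy, in the tradition of \cite{B04,CKO,PTV,BPTV}. As in \cite{C2} we average it over a unit time interval, and as in \cite{BPTV} the dispersive input is Zygmund's $L^4$ inequality. The terms that these works estimate at the size corresponding to \eqref{known} have to be computed here. We show that all of them gain a power, except the interaction with coefficient $U$. This last one is followed over a long time window, with the help of a nonlinear smoothing estimate of the kind found in \cite{ET,Mc}. In Chen's construction on $\T^2$ \cite{C1}, growth is driven by tuning a harmonic of the background to a resonance. Theorem \ref{main}(i) says that on the circle such a tuning is necessary for the maximal rate.

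\medskip
\noindent{\bf Notations.} We put $\T=\R/2\pi\Z$ with its normalized measure, $\jp n=(1+n^2)^{1/2}$, and $a_n(t)=\widehat u(t,n)$. We write $a_n^+=a_n$ and $a_n^-=\bar a_n$. The space $h^r$ has norm $\|\jp n^ra_n\|_{\ell^2}$, and $\|u\|_{H^r}=\|a\|_{h^r}$. Implicit constants may depend on $s$, $R$ and the equation.

\section{Preliminary facts}

\subsection{Local bounds}
Fix $s\ge3$ and set $A(t)=1+\|u(t)\|_{H^s}^{1/(s-1)}$. By interpolation,
\begin{equation}\label{interp}
\|u(t)\|_{H^r}\lesssim A(t)^{r-1},\qquad 1\le r\le s .
\end{equation}
It is therefore enough to prove Theorem \ref{main} for $s\ge3$, and our task is to bound $A$.

Let $\cN$ be the right-hand side of \eqref{NLS}, with Fourier coefficients $\cN_n$. The tame estimate $\|\cN\|_{H^r}\lesssim\|u\|_{H^r}$, $r\ge1$, and Gronwall's lemma give $\|u(t)\|_{H^r}\sim\|u(t_0)\|_{H^r}$ for $|t-t_0|\le3$. Fix $\eta\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Given $t_0$, set
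\[
g_n(t)=\eta(t-t_0)e^{in^2t}a_n(t),\qquad \alpha_n=\|g_n\|_{H^1(\R)} .
\]
Since $\partial_t(e^{in^2t}a_n)=-ie^{in^2t}\cN_n$, we have
\begin{equation}\label{alpha}
\|\alpha\|_{h^r}\lesssim A(t_0)^{r-1},\qquad 1\le r\le s .
\end{equation}
We shall often use $\sum_{\jp n\ge L}|\phi_n|\lesssim L^{-1/2}\|\phi\|_{h^1}$ for $L\ge1$.

\subsection{Frequencies}
A \emph{tuple} $\bn$ is a list of entries $(n_j,\sigma_j)\in\Z\times\{\pm\}$, $1\le j\le k$. The length $k$ is even, and bounded in terms of $p$ and $s$. We set
\[
a_\bn=\prod a_{n_j}^{\sigma_j},\quad \pi=\sum\sigma_jn_j,\quad \Omega=\sum\sigma_jn_j^2,\quad \mu=\sum\sigma_j\jp{n_j}^{2s}.
\]
Unless otherwise stated, the entries are labelled so that $|n_1|\ge|n_2|\ge\cdots$. We put $N_j=\jp{n_j}$, $N_j=1$ for $j>k$, and $N_0=\jp\pi$. Note that $N_1\lesssim N_0N_2$. Two entries \emph{cancel} if they are $(n,+)$ and $(n,-)$. A tuple is \emph{balanced} if it has as many signs $+$ as $-$.

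\begin{lemma}\label{arith}
For every sufficiently large constant $C_0$ the following hold.
\begin{enumerate}
\item $|\mu|\le C_0N_1^{2s-2}(|\Omega|+N_3^2)$.
\item If $N_3\ge C_0\max(N_0,N_4)$, then $|\Omega|\ge N_3^2/2$.
\item If $N_1\ge C_0(N_3^2+N_0)$, then the first two entries cancel or $|\Omega|\ge N_1/2$.
\end{enumerate}
For balanced quadruples we have in addition:
\begin{enumerate}
\item[(4)] $|\mu|\le C_0N_1^{2s-2}(|\Omega|+N_0^2N_4)$.
\item[(5)] If $N_1\ge C_0N_0N_3$, then the first two entries cancel or $|\Omega|\ge N_1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the mean value theorem, the first two entries contribute to $\mu$ at most $CN_1^{2s-2}(1+|\sigma_1n_1^2+\sigma_2n_2^2|)$. The others contribute $O(N_3^{2s})$.

(2) It suffices to show $|\sigma_1n_1^2+\sigma_2n_2^2+\sigma_3n_3^2|\ge n_3^2$. This is clear unless $\sigma_2=\sigma_3=-\sigma_1$. In that case $n_1=n_2+n_3+e$ with $|e|\le|n_3|/5$, and
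\[
|n_1^2-n_2^2-n_3^2|=|2n_2n_3+2e(n_2+n_3)+e^2|\ge|n_2n_3| .
\]

(3), (5) If $\sigma_1=\sigma_2$, then $|\Omega|\ge n_1^2-kN_3^2\ge N_1/2$. Otherwise $d=n_1-n_2$ satisfies $|d|\le N_0+kN_3$, so that $|n_1^2-n_2^2|\ge|d|N_1$. Suppose $d\ne0$. In (3) we get $|\Omega|\ge N_1-kN_3^2$. In (5) we have $\sigma_3=-\sigma_4$ and $|n_3-n_4|\le|d|+N_0$, hence $|\Omega|\ge|d|(N_1-4N_0N_3)$.

(4) Reversing all signs if necessary, relabel so that the signs are $(+,-,+,-)$ and $|n_4|$ is the smallest. Then
\[
\Omega=-2(n_1-n_2)(n_3-n_2)+2\pi n_4+\pi^2 .
\]
Let $y_j=n_j^2$ and $m(y)=|1+y|^s$. Replacing $m(y_4)$ by $m(y_1-y_2+y_3)=m(y_4+\Omega)$ changes $\mu$ by $O(N_1^{2s-2}|\Omega|)$. What remains is a second difference of $m$, bounded by
\[
CN_1^{2s-4}|y_1-y_2||y_3-y_2|\lesssim N_1^{2s-2}|(n_1-n_2)(n_3-n_2)| .\qedhere
\]
\end{proof}

We fix such a $C_0$, large also compared with $s$ and with the square of the length of our tuples.

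\subsection{Multilinear forms}
For a function $M$ on tuples, let $\Lambda(M)=\sum_\bn M(\bn)a_\bn$. We write $M\prec B$ if $|M|\le C_JN_0^{-J}B$ for every $J$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$, and set
\[
\av{G}_{t_0}=\int\chi(t-t_0)G(t)\,dt .
\]
If $w$ has bounded variation and is supported in $[t_0-2,t_0+2]$, then $wa_\bn=we^{-i\Omega t}\prod g_{n_j}^{\sigma_j}$. One integration by parts gives
\begin{equation}\label{osc}
\Big|\int w\,a_\bn\,dt\Big|\lesssim\|w\|_{BV}\,\jp\Omega^{-1}\prod_j\alpha_{n_j}.
\end{equation}
Zygmund's inequality \cite{Zy} states that $\|e^{it\partial_x^2}\varphi\|_{L^4(\T^2)}\lesssim\|\varphi\|_{L^2}$. With H\"older's inequality it gives, for any four signs and any $b,\omega\in\Z$,
\begin{equation}\label{zyg}
\sum_{\pi=b,\ \Omega=\omega}\ \prod_{j=1}^4|\phi^j_{n_j}|\lesssim\prod_{j=1}^4\|\phi^j\|_{\ell^2}.
\end{equation}

\begin{lemma}\label{forms}
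Let $1\le r\le s$ and $A=A(t_0)$.
\begin{enumerate}
\item[(a)] If $M\prec N_1^{2r}$, then $|\Lambda(M)(t)|\lesssim A^{2r-2}$ for $|t-t_0|\le2$.
\item[(b)] If $M\prec N_1^{2r}(\jp\Omega+N_3^2)$, and $w(t)$ is bounded and Lipschitz, then
\[
|\av{w\Lambda(M)}_{t_0}|\lesssim\|w\|_{W^{1,\infty}}A^{2r-2}.
\]
\item[(c)] If $M\prec N_1^{2r}N_3N_4$, and $M=0$ unless $\max(N_0,N_5,|\Omega|^{1/2})\ge L\geq1$, then
\[
|\av{\Lambda(M)}_{t_0}|\lesssim L^{-1/2}A^{2r-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use $N_1^{2r}\lesssim N_0^rN_1^rN_2^r$. For (a), fix $\pi$ and the entries after the second, apply Cauchy--Schwarz, and sum the fixed entries in $\ell^1$. By \eqref{osc} and \eqref{alpha}, the same argument proves (b) when $M\prec N_1^{2r}\jp\Omega$. It also covers tuples of length two in (b) and (c).

Now let $M\prec N_1^{2r}N_3N_4$ and $k\ge4$. Write $g_n(t)=\int\tilde g_n(\tau)e^{i\tau t}d\tau$. Then
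\[
|\av{a_\bn}_{t_0}|\le\int\Big|\widehat\chi\Big(\Omega-\sum\sigma_j\tau_j\Big)\Big|\prod_j|\tilde g_{n_j}(\tau_j)|\,d\tau_1\cdots d\tau_k .
\]
Fix the $\tau_j$, the values of $\pi$ and $\Omega$, and the entries after the fourth. Apply \eqref{zyg}, placing the four remaining factors in $h^r,h^r,h^1,h^1$, and sum the fixed entries in $\ell^1$. The sum of $|\widehat\chi|$ over the values of $\Omega$ is $O(1)$. Finally, by Cauchy--Schwarz,
\[
\int\jp\tau^{1/4}\|\tilde g(\tau)\|_{h^r}\,d\tau\lesssim\|\alpha\|_{h^r}.
\]
This gives the bound $A^{2r-2}$. A weight $w$ is treated as one more factor, namely $\eta(\cdot-t_0)w\in H^1(\R)$. By Lemma \ref{arith}(2) we have $N_3^2\lesssim|\Omega|+N_0N_3N_4$, so (b) follows.

In (c), the gain comes from rapid decay if $N_0\ge L$, and from the $\ell^1$ sum if $N_5\ge L$. If $|\Omega|\ge L^2$, it comes from
\[
\sum_{|\omega|\ge L^2}\Big|\widehat\chi\Big(\omega-\sum\sigma_j\tau_j\Big)\Big|\lesssim L^{-1/2}\prod_j\jp{\tau_j}^{1/4}.\qedhere
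\]
\end{proof}

\section{Construction of the energy}\label{energy}

Let $\sum'$ denote summation over $0\le q\le p$ and over tuples of length $2q+2$ with signs $(+,-,+,-,\dots)$, labelled in this order. Write $\Gamma(\bn)=\widehat c_q(-\pi)/(q+1)$. Then $\Gamma\prec1$, and
\[
\int F=\sum\nolimits'\Gamma a_\bn,\qquad \frac d{dt}\|u\|_{H^s}^2=i\sum\nolimits'\mu\,\Gamma a_\bn .
\]
We call a tuple \emph{resonant} if $|\mu|>10C_0N_1^{2s-2}|\Omega|$. By Lemma \ref{arith}(1), resonant tuples satisfy
\begin{equation}\label{res}
|\Omega|<N_3^2/9,\qquad |\mu|\lesssim N_1^{2s-2}N_3^2 .
\end{equation}
Let $\psi=\mu/\Omega$ on nonresonant tuples with $\Omega\ne0$, and $\psi=0$ on all other tuples. Thus $|\psi|\lesssim N_1^{2s-2}$. We define the real valued functionals
\[
\cF=\sum\nolimits'\psi\,\Gamma a_\bn,\qquad \cE=\|u\|_{H^s}^2+\cF .
\]
Since $i\dot a_n=n^2a_n+\cN_n$, we have
\begin{equation}\label{dE}
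\frac d{dt}\cE=\cB+\cR,\qquad \cB=i\sum_{\rm resonant}{}^{\!\!\!\!\prime}\ \mu\,\Gamma a_\bn,\qquad \cR=2\,{\rm Im}\sum_\nu\frac{\partial\cF}{\partial a_\nu}\,\cN_\nu .
\end{equation}

The direct bound for $\cR$ is $A^{2s-4}$, which is the size corresponding to \eqref{known}. The next proposition gains a full power of $A$.

\begin{proposition}\label{rem}
We have $|\cF|\lesssim A^{2s-4}$ and $|\av\cR_{t}|\lesssim A(t)^{2s-5}$.
\end{proposition}

\begin{proof}
The first bound is Lemma \ref{forms}(a). Expanding $\cN_\nu$ gives $\cR=2\,{\rm Im}\,\Lambda(M)$ with $M\prec N_1^{2s-2}$. Each monomial carries two Fourier coefficients of the functions $c_q$. In this proof a multiplier is called negligible if it is $\prec N_1^{2s-3}(\jp\Omega+N_3^2)$. By Lemma \ref{forms}(b), such a multiplier contributes $O(A^{2s-5})$.

Let $\mathcal P$ be the set of tuples whose first two entries cancel and for which $2C_0N_3^2\le N_1$. Outside $\mathcal P$, Lemma \ref{arith}(3) gives $N_1\lesssim N_0(\jp\Omega+N_3^2)$, so $M$ is negligible there.

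On $\mathcal P$, let $(n,+)$ and $(n,-)$ be the two large entries, and put $N=\jp n$. Call a frequency $j$ \emph{small} if $2C_0\jp j^2\le N$. All the other entries are small. By rapid decay, we may assume that the two frequencies of the coefficients are small as well. Denote by $u^\flat$ and $c_q^\flat$ the truncations of $u$ and $c_q$ to small frequencies. Let $V^\flat$ and $W^\flat$ be $\partial_u\partial_{\bar u}F$ and $\partial_{\bar u}^2F$ computed with these truncations. Let $\bn'$ be the tuple of $\cF$ at which $\psi$ is evaluated; one of its entries is $(\nu,+)$.

Suppose both large entries belong to $\cN_\nu$, or both belong to $\partial\cF/\partial a_\nu$. Then $|\nu|\lesssim N^{1/2}$ and $|\psi(\bn')|\le|\mu(\bn')|\lesssim N^s\le N^{2s-3}$, which is negligible. Two cases remain.

\smallskip
\noindent{\bf First case: $\cN_\nu$ contains $a_n$.} Then $\nu=n+d$ with $|d|\lesssim N^{1/2}$, and $\bn'$ consists of $(\nu,+)$, $(n,-)$ and small entries. If $d=0$, again $|\psi|\lesssim N^s$. If $d\ne0$, then $|\nu^2-n^2|\ge N$ and $|\Omega(\bn')|\ge N/2$. So $\bn'$ is nonresonant by \eqref{res}, and
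\[
\psi(\bn')=\frac{\jp\nu^{2s}-N^{2s}+O(N^s)}{\nu^2-n^2+O(N_3^2)}=sN^{2s-2}+O\big(N^{2s-3}(|d|+N_3^2)\big).
\]
Now $|d|$ is bounded by $CN_3$ plus the frequency of a coefficient, so the error is negligible. The main term sums to
\[
\sum_nsN^{2s-2}|a_n|^2\sum_{d\ne0}\widehat{V^\flat}(-d)\widehat{V^\flat}(d),
\]
which is real because $V^\flat$ is real.

\smallskip
\noindent{\bf Second case: $\cN_\nu$ contains $\bar a_n$.} Then $\nu=-n+d$, and $\bn'$ consists of $(\nu,+)$, $(n,+)$ and small entries. It is nonresonant, and
\[
\psi(\bn')=N^{2s-2}+O\big(N^{2s-3}(|d|+N_3^2)\big).
\]
The main term sums to $\sum_nN^{2s-2}|a_n|^2\sum_d|\widehat{W^\flat}(d)|^2$, which is real.

Since $\cR$ is an imaginary part, neither main term contributes.
\end{proof}

\begin{lemma}\label{shape}
A resonant tuple satisfies either $|\mu|\lesssim N_0^{12}N_1^{2s-3}$, or
\begin{equation}\label{B}
N_1\le2C_0N_3^2\qquad\text{and}\qquad N_3\le C_0N_4 .
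\end{equation}
\end{lemma}

\begin{proof}
If $N_1\le CN_0^4$ the first alternative holds. Assume $N_1>CN_0^4$ with $C$ large. If $2C_0N_3^2\le N_1$, the first two entries cancel by \eqref{res} and Lemma \ref{arith}(3). Then $|\mu|\lesssim N_3^{2s}\lesssim N_1^{2s-3}$. If $2C_0N_3^2>N_1$, then $N_3\ge C_0N_0$, and \eqref{res} and Lemma \ref{arith}(2) give $N_3\le C_0N_4$.
\end{proof}

By the bound on $\cF$, there is a constant $C_*$ such that
\begin{equation}\label{D}
D(t):=\big(C_*+\av\cE_t\big)^{\frac1{2s-2}}\sim A(t).
\end{equation}
We have $\frac d{dt}\av\cE_t=\av\cB_t+\av\cR_t$. Hence, for $\kappa\le1$,
\begin{equation}\label{crit}
|\av\cB_t|\lesssim A(t)^{2s-4-\kappa}\quad\Longrightarrow\quad\Big|\frac d{dt}D^{2+\kappa}\Big|\lesssim1 .
\end{equation}
By \eqref{res} and Lemma \ref{forms}(b), this always applies with $\kappa=0$:
\begin{equation}\label{basic}
\Big|\frac d{dt}D^2\Big|\lesssim1 .
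\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{High frequencies vary slowly}
Let $v_n=e^{i(n^2t+\theta)}a_n$.

\begin{lemma}\label{slow}
For $1\le r\le s$ and $|t-t_0|\le1$, we have $\|v(t)-v(t_0)\|_{h^{r+1/5}}\lesssim A(t_0)^{r-1}$.
\end{lemma}

\begin{proof}
We have $i\dot v_n=e^{i(n^2t+\theta)}(\cN_n-\dot\theta a_n)$. We may assume $N=\jp n\ge2C_0$, and we use small frequencies as in Proposition \ref{rem}. Expand $\cN_n$ into monomials.

Monomials in which the frequency of the coefficient is not small are handled by rapid decay. If at least two entries are not small, we place the weight $N^r$ on the largest one and $N^{1/5}$ on the second. Then we use Young's inequality and $\|\jp n^{2/5}a\|_{\ell^1}\lesssim1$.

In the remaining monomials exactly one entry is not small. Those in which this entry is $(n,+)$ sum to $\widehat{V^\flat}(0)a_n$, and $|\widehat{V^\flat}(0)-\dot\theta|\lesssim N^{-1/4}$. For the others, adjoin the entry $(n,-)$. The resulting tuple has $|\Omega|\ge N/2$ by Lemma \ref{arith}(3). Integrating by parts as in \eqref{osc}, with $w=e^{i\theta}\mathbf 1_{[t_0,t]}$, gains $N^{-1}$. Young's inequality and \eqref{alpha} conclude the proof.
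\end{proof}

\subsection{The flux over a long window}

\begin{proposition}\label{window}
Let $A=A(t_0)$ and $1\le T\le A$. Set
\[
e=\sum_{\jp n\ge A^{1/5}}\jp n^2|a_n(t_0)|^2,\qquad z=e\,\big(\ell(t_0,T)+T^{-1}\big)+TA^{-1/20}.
\]
Then $|D(t_0+T)^2-D(t_0)^2|\lesssim Tz^{1/9}$.
\end{proposition}

\begin{proof}
By \eqref{basic} we may assume that $z$ is small, so that $A$ is large. Also by \eqref{basic}, $A(t)\sim A$ on $[t_0-1,t_0+T+1]$. Put $L=z^{-2/9}$. It is large, and $L\le A^{1/90}$. For $t\in[t_0,t_0+T]$, we call a contribution to $\av\cB_t$ \emph{acceptable} if it is $O(L^{-1/2}A^{2s-4})$. The term $\av\cR_t$ is of this size too.

\smallskip
\noindent{\bf Step 1: reduction to four high frequencies.} A superscript $\sharp$ will refer to the four largest entries of a tuple. Let $\mathcal S$ be the set of tuples, resonant or not, that satisfy \eqref{B} and
\[
N_1\ge A^{1/2},\qquad N_0\le L,\qquad N_5\le L,\qquad |\Omega^\sharp|\le L^3 .
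\]
On $\mathcal S$ we have $N_4\gtrsim A^{1/4}\gg L$.

Resonant tuples outside $\mathcal S$ are acceptable. Indeed, those violating \eqref{B} give $O(A^{2s-5})$ by Lemma \ref{shape}. Those with $N_1<A^{1/2}$ have $|\mu|\lesssim A^{s-2}N_1^2N_3^2$, and give $O(A^{s-2})$ by Lemma \ref{forms}(b). The others have $\max(N_0,N_5,|\Omega|^{1/2})\ge L$, and Lemma \ref{forms}(c) applies.

Nonresonant tuples in $\mathcal S$ have
\[
|\mu|\lesssim L^3N_1^{2s-2}\lesssim L^3A^{-1/2}N_1^{2s-2}N_3^2 ,
\]
so they are acceptable. The difference $\mu-\mu^\sharp=O(L^{2s})$ obeys the same bound. We may therefore replace $\cB$ by $i\sum'_{\mathcal S}\mu^\sharp\,\Gamma a_\bn$.

\smallskip
\noindent{\bf Step 2: the signs.} The four large entries cannot all have the same sign, since $|\Omega^\sharp|\le L^3$. If they are balanced, then $|\pi^\sharp|\lesssim L$ and Lemma \ref{arith}(4) give
\[
|\mu^\sharp|\lesssim N_1^{2s-2}(L^3+L^2N_4)\lesssim L^3A^{-1/4}N_1^{2s-2}N_3^2 ,
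\]
which is acceptable. The two remaining sign patterns give complex conjugate contributions.

Let $\mathcal Q$ be the set of quadruples with signs $(+,-,-,-)$, in this order, that satisfy \eqref{B}, $N_1\ge A^{1/2}$, $|\Omega|\le L^3$ and $|\pi|\le2pL$. By Lemma \ref{arith}(1), $|\mu|\lesssim N_1^{2s-2}N_3N_4$ on $\mathcal Q$. We now sum over the low entries and over the positions of the high ones. By Taylor's formula for $F$, what is left of $\cB$ equals
\[
2\,{\rm Re}\ \frac i6\sum_{\bn\in\mathcal Q}\mu\,\widehat{U_L}(t,-\pi)\,a_\bn .
\]
Here $U_L$ is $U$ computed with $u$ and $c_q$ truncated to $\jp n\le L$. Each monomial of $U-U_L$ contains a frequency larger than $L$. So by Lemma \ref{forms}(c), replacing $U_L$ by $U$ is acceptable.

\smallskip
\noindent{\bf Step 3: freezing the high frequencies.} On $\mathcal Q$ we have $a_\bn=e^{2i\theta-i\Omega t}v_\bn$ and $\Omega\equiv\pi\pmod 2$. Hence, up to acceptable terms, $\cB=2\,{\rm Re}\,\mathcal M$, where
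\[
\mathcal M=\sum_{b,\omega}e^{2i\theta-i\omega t}\,\widehat U(t,b)\,Y_{b,\omega}(t),\qquad
Y_{b,\omega}=\frac i6\sum_{\bn\in\mathcal Q,\ \pi=-b,\ \Omega=\omega}\mu\,v_\bn .
\]
There are $O(L^4)$ pairs $(b,\omega)$, and all of them have $b\equiv\omega\pmod2$.

On $\mathcal Q$ we have $N_1\lesssim N_2$, and all frequencies are $\gtrsim A^{1/4}$. Apply \eqref{zyg} with the factors in $h^{s-1},h^{s-1},h^1,h^1$, and use Lemma \ref{slow} on $O(T)$ unit intervals. For $t\in[t_0-1,t_0+T+1]$ this gives
\[
|Y_{b,\omega}(t_0)|\lesssim eA^{2s-4},\qquad |Y_{b,\omega}(t)-Y_{b,\omega}(t_0)|\lesssim TA^{-1/20}A^{2s-4}.
\]
Finally, $\int_{t_0}^{t_0+T}\av{\mathcal M}_t\,dt=\int w\mathcal M\,dt$, where $w$ is supported in $[t_0-1,t_0+T+1]$ and $\|w-\mathbf 1_{[t_0,t_0+T]}\|_{L^1}\lesssim1$. Since $|\widehat U|\lesssim1$, the definition of $\ell$ yields
\[
\big|\av\cE_{t_0+T}-\av\cE_{t_0}\big|\lesssim TA^{2s-4}\big(L^{-1/2}+L^4z\big)=2TA^{2s-4}z^{1/9}.
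\]
In view of \eqref{D}, this is the claim.
\end{proof}

\subsection{Proof of (i), (ii) and Corollary \ref{quant}}
For (i), fix $T\geq1$ and $\varepsilon>0$, and let
\[
z_*=e_\infty\Big(\limsup_{t\to\infty}\ell(t,T)+T^{-1}\Big)+\varepsilon .
\]
There are $t_*$ and $A_*\ge T$ such that $z\le z_*$ whenever $t_0\ge t_*$ and $A(t_0)\ge A_*$. By Proposition \ref{window} and \eqref{basic}, for all $t_0\ge t_*$,
\[
D(t_0+T)^2\le\max\big(D(t_0)^2+CTz_*^{1/9},\ C(A_*^2+T)\big).
\]
Hence $\limsup_{t\to\infty}D(t)^2/t\le Cz_*^{1/9}$. Let $\varepsilon\to0$, and then $T\to\infty$ along a sequence realizing $\ell_\infty$. Since $\|u\|_{H^s}\lesssim D^{s-1}$, we obtain (i).

For (ii), take $T=A(t_0)^{1/40}$. By \eqref{basic}, $T\le t_0$ for large $t_0$. Then $z\lesssim A^{-\beta/40}$. With $\kappa=\beta/360$, Proposition \ref{window} gives
\[
D(t_0+T)^{2+\kappa}\le D(t_0)^{2+\kappa}+CT .
\]
We iterate this inequality. Since $T\ge1$, and $D$ is comparable to $D(t_0)$ on each window, we get $D(t)^{2+\kappa}=O(t)$.

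We turn to the corollary. By interpolation with the $H^1$ bound, $u=a_{n_*}e^{in_*x}+O(\delta^{1/2})$ uniformly in $x$. Therefore, with errors $O(\delta^{1/2})$,
\[
\dot\theta\simeq(p+1)\rho^p,\qquad i\dot a_{n_*}\simeq(n_*^2+\rho^p)a_{n_*},\qquad \widehat U(t,b)\simeq C_\rho\,a_{n_*}^2\mathbf 1_{b=2n_*}.
\]
So $y=e^{2i\theta}a_{n_*}^2$ satisfies $\dot y=i\xi y+O(\delta^{1/2})$, with $\xi=2p\rho^p-2n_*^2$. By assumption $\xi$ is not an even integer. For even $\omega$, integrating $\frac d{dt}(ye^{-i\omega t})$ gives
\[
\ell(t,T)\le C\Big(T^{-1}+\sup_{t'\ge t}\delta(t')^{1/2}\Big).
\]
The two assertions now follow from (i) and (ii). \qed

\subsection{Proof of (iii)}
In this subsection constants also depend on $C_1$, $\gamma$ and $\varepsilon$. Sequences bounded by a multiple of $\jp n^{-1-\gamma}$ form a convolution algebra. Hence $\alpha_n\lesssim\jp n^{-1-\gamma}$ for $t_0\ge3$. By \eqref{osc},
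\[
|\av\cB_{t_0}|\lesssim\sum_{\rm resonant}|\mu|\,N_0^{-J}\jp\Omega^{-1}\prod_j\alpha_{n_j}\qquad\text{for every }J .
\]
Deleting two entries that cancel does not change $\mu$, $\Omega$ or $\pi$, and leaves the tuple resonant. The sum over the deleted frequency costs $\|\alpha\|_{\ell^2}^2\lesssim1$. So we may assume that no two entries cancel.

The first alternative of Lemma \ref{shape} contributes $O(A^{2s-5})$. Under \eqref{B},
\[
|\mu|\,\alpha_{n_3}\alpha_{n_4}\lesssim N_1^{2s-2}(N_3N_4)^{-\gamma}\lesssim N_1^{2s-2-\gamma}.
\]
Fix $\pi$, $\Omega$, the entries after the fourth, and one of $n_1,n_2$. The three other frequencies $x_1,x_2,x_3$ then have a prescribed signed sum $h$ and a prescribed signed sum of squares $m$. If their signs are equal, say all $+$, then
\[
3(2x_1+x_2-h)^2+(3x_2-h)^2=6m-2h^2 .
\]
If the signs are $(+,+,-)$, then
\[
2(x_1-h)(x_2-h)=h^2-m .
\]
In the latter case the right-hand side is not zero, since otherwise two entries would cancel. In both cases the divisor bound leaves at most $C(N_0\jp{n_j})^\varepsilon$ possibilities, where $n_j$ is the fixed one of $n_1,n_2$.

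We apply Schur's test in $(n_1,n_2)$. We sum over $\Omega$ using $\jp\Omega^{-1}\lesssim\jp\Omega^{-1-\varepsilon}N_1^{2\varepsilon}$, and over the other entries in $\ell^1$. This gives
\[
|\av\cB_{t_0}|\lesssim A^{2s-5}+\|\alpha\|_{h^{s-1-\gamma/2+2\varepsilon}}^2\lesssim A^{2s-4-\gamma+4\varepsilon},
\]
and \eqref{crit} concludes the proof. \qed

\section{Proof of Theorem \ref{cubic}}

\subsection{Variable cubic coefficient}
For $p=1$ the tuples in $\cB$ are balanced and have length $2$ or $4$. Those of length $2$ satisfy $|\mu|\le sN_1^{2s-2}|\Omega|$, so they are not resonant. For a resonant quadruple, Lemma \ref{arith}(4) gives
\[
|\Omega|<N_0^2N_4/9,\qquad |\mu|\lesssim N_0^2N_1^{2s-2}N_4 .
\]
If $N_1\le C_0N_0^2N_3$, it follows that $|\mu|\lesssim N_0^4N_1^{2s-3}N_3^2$. Otherwise $|\Omega|<N_1/2$, and the first two entries cancel by Lemma \ref{arith}(5). Then $|n_3-n_4|\le N_0$, and
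\[
|\mu|\lesssim N_0N_3^{2s-1}\le N_0N_1^{2s-3}N_3^2 .
\]
By Lemma \ref{forms}(b), $|\av\cB_t|\lesssim A^{2s-5}$. Now \eqref{crit} with $\kappa=1$ proves (i). \qed

\subsection{Constant cubic coefficient}
Write $c_0=c$, $c_1=\lambda$ and $\cH=-\partial_x^2+c$. Let $s\ge4$ be an integer. In this subsection a multiplier is \emph{negligible} if it is $\prec N_1^{2s-5}(\jp\Omega+N_3^2)$. By Lemma \ref{forms}(b), its time average is $O(A^{2s-7})$, also in the presence of a bounded Lipschitz weight.

We shall construct an energy $\|u\|_{H^s}^2+O(A^{2s-4})$ whose derivative has time average $O(A^{2s-7})$. Defining $D$ as in \eqref{D} then gives $|\frac d{dt}D^5|\lesssim1$, which is (ii).

We need one more inequality. For every integer $m\ge2$,
\begin{equation}\label{poly}
\Big|\sum\sigma_jn_j^m\Big|\lesssim N_0^2N_1^{m-2}(|\Omega|+N_3^2).
\end{equation}
This is trivial if $N_1\le C_0N_0N_3$. Otherwise, either $\sigma_1=\sigma_2$ and $|\Omega|\gtrsim N_1^2$, or $\sigma_1=-\sigma_2$ and $|n_1+n_2|\ge N_1$. In the latter case $|n_1^m-n_2^m|\lesssim N_1^{m-2}|n_1^2-n_2^2|$.

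\smallskip
\noindent{\bf Step 1: the conservation law of the cubic NLS.} For $c=0$ the equation has a real conserved quantity
\[
\|\partial_x^su\|_{L^2}^2+\sum_{j=1}^sI_j .
\]
Here $I_j$ is a sum over balanced tuples of length $2j+2$ with $\pi=0$, and its multiplier $h_j$ is a real homogeneous polynomial of degree $2s-2j$; see \cite{FT}. Set
\[
\cE_1=\int\bar u\,\cH^su+\sum_{j=1}^sI_j=\|u\|_{H^s}^2+O(A^{2s-4}).
\]
The first term is conserved when $\lambda=0$. Hence only two kinds of terms survive in $\frac d{dt}\cE_1$.

The first kind comes from inserting $cu$ into $I_j$. Its multiplier is
\[
-i\,\widehat c(-\pi)\sum_l\sigma_l\,h_j(\dots,n_l-\sigma_l\pi,\dots).
\]
The polynomial here vanishes when $\pi=0$, because the tuple is balanced. So it is divisible by $\pi$, and the multiplier is negligible for $j\ge2$.

The second kind comes from inserting $\lambda|u|^2u$ into $\int\bar u\,(\cH^s-(-\partial_x^2)^s)u$. Its multiplier on quadruples is $\frac{i\lambda}2\sum_l\sigma_lQ_l$, where
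\[
Q_l=\widehat c(-\pi)\sum_{j=0}^{s-1}n_l^{2j}(n_l-\sigma_l\pi)^{2s-2-2j}+\binom s2\widehat{c^2}(-\pi)\,n_l^{2s-4}+Q_l',\qquad Q_l'\prec N_1^{2s-5}.
\]
The contribution of $\widehat{c^2}$ is negligible by \eqref{poly}. So, up to negligible terms,
\[
\frac d{dt}\cE_1=i\sum\widehat c(-\pi)\,G\,a_\bn,\qquad G=\kappa\sum_l\sigma_ln_l^{2s-2}+\pi G'.
\]
The sum is over quadruples with signs $(+,-,+,-)$, in this order. The number $\kappa$ is real, and $G'$ is a real homogeneous polynomial of degree $2s-3$. After symmetrization, $G$ is symmetric in entries of equal sign, and
\[
G(n_2,n_1,n_4,n_3)=-G(n_1,n_2,n_3,n_4).
\]
The proof of Lemma \ref{arith}(4), with $m(y)=y^{s-1}$, gives
\begin{equation}\label{G}
|G|\lesssim N_0^2N_1^{2s-4}(|\Omega|+N_1).
\end{equation}

\smallskip
\noindent{\bf Step 2: the terms with $|\Omega|\ge N_1/2$.} We cancel them by adding to $\cE_1$ the real functional
\[
\cF_1=\sum_{|\Omega|\ge N_1/2}\widehat c(-\pi)\frac G\Omega\,a_\bn .
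\]
Its multiplier is $\prec N_1^{2s-4}$ by \eqref{G}. This produces the remainder $2\,{\rm Im}\sum_\nu\frac{\partial\cF_1}{\partial a_\nu}\cN_\nu$. We estimate it as in Proposition \ref{rem}, with the same notation.

Outside $\mathcal P$ it is negligible. On $\mathcal P$, if $\bn'$ has no large entry, then $|G/\Omega|\lesssim N^{s-1}\le N^{2s-5}$. If the large entries of $\bn'$ cancel, then $|\Omega(\bn')|<N/2$ and $\bn'$ does not occur in $\cF_1$. Below, $\pi$, $\Omega$ and $G$ are evaluated at $\bn'$.

In the first case, $\bn'=(n+d,n,x,y)$ with $d\ne0$. Then $|\Omega|\gtrsim N|d|$, and $\bn'$ occurs in $\cF_1$ by Lemma \ref{arith}(3). Expanding in $n$ gives
\[
\frac G\Omega=n^{2s-4}\Big(\gamma_1+\gamma_2\frac\pi d\Big)+O\big(\jp\pi^3N^{2s-5}N_3^2\big),
\]
with real constants $\gamma_1,\gamma_2$. The error is negligible. The main term sums to a real multiple of
\[
\sum_nn^{2s-4}|a_n|^2\sum_{d\ne0}Z(d)\widehat{V^\flat}(d),
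\]
where
\[
Z(d)=\gamma_1\,\widehat{c^\flat|u^\flat|^2}(-d)+\frac{i\gamma_2}d\,\widehat{(c^\flat)'|u^\flat|^2}(-d).
\]
This is real, because $Z(-d)=\overline{Z(d)}$.

In the second case, $\bn'=(-n+d,x,n,y)$, and $G/\Omega=\kappa n^{2s-4}$ up to an error of the same size. The main term sums to a real multiple of $\sum_nn^{2s-4}|a_n|^2\int c^\flat|u^\flat|^4$, which is real. Thus the whole remainder is negligible.

\smallskip
\noindent{\bf Step 3: the terms with $|\Omega|<N_1/2$.} By \eqref{G}, their multiplier is $\prec N_1^{2s-3}$. This is negligible if $N_1<C_0N_0N_3$. By Lemma \ref{arith}(5), the quadruples that remain are exactly those with $N_1\ge C_0N_0N_3$ whose two largest entries cancel. They contribute
\[
4i\sum\widehat c(y-x)\,G(n,n,x,y)\,|a_n|^2a_x\bar a_y .
\]
The polynomial $G(n,n,x,y)$ is antisymmetric in $(x,y)$. So there are real constants $\gamma_3,\gamma_4$ with
\[
G(n,n,x,y)=\gamma_3n^{2s-3}(x-y)+\gamma_4n^{2s-4}(x^2-y^2)+O\big(N_0N_1^{2s-5}N_3^2\big).
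\]
The error is negligible. In the two main terms we may extend the sum to all $n,x,y$. Indeed, the added quadruples have $\jp n\lesssim N_0^2N_4$, and so their multiplier is negligible.

Let $P=\sum n|a_n|^2$ and $X=\int c|u|^2$. Both are bounded and Lipschitz in time. Because $\lambda$ is constant, we have the exact identities
\[
\dot P=i\sum(x-y)\,\widehat c(y-x)\,a_x\bar a_y,\qquad \dot X=-i\sum(x^2-y^2)\,\widehat c(y-x)\,a_x\bar a_y .
\]
With $S_m=\sum n^m|a_n|^2$, the two main terms therefore equal
\[
4\gamma_3S_{2s-3}\dot P-4\gamma_4S_{2s-4}\dot X .
\]
We take as our final energy
\[
\cE_1+\cF_1-4\gamma_3S_{2s-3}P+4\gamma_4S_{2s-4}X=\|u\|_{H^s}^2+O(A^{2s-4}).
\]
Its derivative consists of negligible terms and of constant multiples of $P\dot S_{2s-3}$ and $X\dot S_{2s-4}$. Now
\[
\dot S_m=i\sum\nolimits'\Big(\sum_j\sigma_jn_j^m\Big)\Gamma a_\bn ,
\]
and this multiplier is negligible for $m\le 2s-3$, by \eqref{poly}. Lemma \ref{forms}(b), with the weights $P$ and $X$, completes the proof. \qed

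\end{document}
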